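# Nonperturbative limits on the decoherence of trapped ions by polarization of the residual background gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the decoherence that a polarizable background gas can produce in a laser-driven trapped ion. We start from the many-body Hamiltonian of the ion and an ideal Boltzmann gas, and make no Born, Markov or binary-collision approximation. The gas changes any measured probability by at most $\varepsilon+\Gamma_* t$. The constants are explicit, proportional to the density, and independent of the short-range forces. A second, two-sided estimate shows that the collective response of the gas adds nothing to the binary scattering probability at leading order. For the $^9$Be$^+$ experiment whose damped Rabi oscillations have been attributed to polarization, $\Gamma_*\approx25\ {\rm s}^{-1}$, so this mechanism accounts for less than 1% of the observed loss. Within the collisional master equation we also find the damping rate $\gamma_n$ for every vibrational number. For that experiment $\gamma_n/\gamma_0<1.4$, against the measured $(n+1)^{0.7}$.

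## I. INTRODUCTION

Laser control of the electronic and vibrational states of trapped ions [1] now supports quantum processors and optical clocks that are sensitive to very weak perturbations. One of these is the neutral background gas (BG) left in the vacuum chamber. The ionic charge $e$ polarizes a molecule of polarizability volume $\alpha$ and attracts it with the potential $-C/r^4$, where $C=\alpha e^2/8\pi\epsilon_0$.

A standard test for theories of ionic decoherence is the $^9$Be$^+$ experiment of Meekhof *et al.* [2]. Its blue-sideband Rabi oscillations, started from $|n,\downarrow\rangle$, were fitted by

$$
{\sf P}_\downarrow(t)=\tfrac12\left[1+e^{-\gamma_nt}\cos 2\Omega_nt\right],\qquad \gamma_n=\gamma_0(n+1)^{0.7},\qquad\gamma_0=1.19\times10^4\ {\rm s}^{-1}. \tag{1}
$$

The damping has been related to technical noise [3,4], phenomenological reservoirs [5], fluctuating pulse areas [6] and jumps to an auxiliary level [7]. Serra, de Almeida, da Costa and Moussa [8] attributed both the damping and its dependence on $n$ to polarization of the BG. They accepted that individual collisions are rare, but argued that the gas also acts as a continuous damping medium. They modeled it as a linear reservoir and fitted its damping constant and temperature.

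Quantitative treatments of the BG instead assume isolated binary collisions. They run from the elastic rate of about $0.03\ {\rm s}^{-1}$ estimated in Ref. [3] to recent analyses of ion clocks [9–11]. Since they assume that there is no collective effect, they cannot bound one. The same holds for collisional master equations [12,13] and for error bounds that start from them [14].

Controlled results that start from a Hamiltonian concern other situations. Dümcke [15] treated a system with finitely many levels in the limit of vanishing density. Gilz, Rico-Pérez and Anglin [16] solved a model with immobile scatterers. Mobile tracers have been treated in high-density and mean-field limits [17]. We know of no bound for a driven, recoiling particle in a thermal gas of given density that is linear in time and allows a strong interaction.

Here we prove such a bound, Eq. (18). It replaces the fitted damping constant of Ref. [8] by a ceiling with no fitted parameter, and it excludes the attribution made there. We then prove, in Eq. (22), that the exact many-body disturbance equals the binary scattering probability at leading order, with an error controlled uniformly in time.

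Two earlier ideas enter the proofs. Hornberger and Sipe [12] wrote a thermal gas as a mixture of Gaussian wave packets (see also Ref. [18]). Their packets all focus at one instant and then spread, so we construct a different mixture, of radial coherent states [19] that each focus as they pass the trap. From the geometric cross-section bounds of Enss and Simon [20] we take the device of cutting the strong part of the interaction out of a time-dependent estimate.

Section II defines the model and decomposes the gas. Section III derives the two bounds, compares them with experiment, and obtains the dependence of the damping on $n$. Section IV contains comments and conclusions, and Appendix A proves the wave-packet estimate on which the bounds rest.

## II. THE DRIVEN ION AND ITS INTERACTION WITH THE BG

Consider an ion of mass $M$, position $\mathbf R$ and momentum $\mathbf P$, among molecules of mass $m$. With $\hbar=1$,

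$$
H(t)=\frac{\mathbf P^2}{2M}+W(\mathbf R,t)+\sum_j\left[\frac{\mathbf p_j^2}{2m}+V(\mathbf r_j-\mathbf R)\right]. \tag{2}
$$

The operator $W$ contains the trap with its rf drive, the internal energies and the ion-laser coupling. No Lamb-Dicke or rotating wave approximation is needed. $W$ may also act on further degrees of freedom, such as other noise sources or a system that purifies the initial ionic state. We write $\mu=mM/(m+M)$ and make three assumptions.

*(i)* For $y=|\mathbf r-\mathbf R|\ge d$, the interaction is a potential, possibly a matrix in the internal levels, of norm at most $C/y^4$. For $y<d$ it may be arbitrarily strong and may change the internal state. We require only a unitary propagator $U(t,s)$ whose generator acts as Eq. (2) on wave functions that vanish whenever a molecule is within $d$ of the ion.

*(ii)* At $t=0$ the BG is an ideal Boltzmann gas, uncorrelated with the ion, with inverse temperature $\beta$ and density $\rho\le10^{-3}d^{-3}$. Its grand-canonical state is proportional to $\bigoplus_N D^{\otimes N}/N!$, where

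$$
D=\rho\lambda^3e^{-\beta\mathbf p^2/2m},\qquad \lambda=\sqrt{2\pi\beta/m}. \tag{3}
$$

The thermal velocity is $v_T=(m\beta)^{-1/2}$.

*(iii)* In the absence of the gas, the normalized ionic state $\psi(s)$ satisfies

$$
\|R^2\psi\|\le L^2,\qquad\|\mathbf P\psi\|\le Mv_i,\qquad\|R^2\mathbf P\psi\|\le L^2Mv_i \tag{4}
$$

for $0\le s\le t$, with some velocity $v_i$ and length $L\ge10d$. Nothing is assumed about the ion after it has been hit.

To decompose the gas, we use the normalized free solutions

$$
\varphi(\mathbf r,s)\propto r^\ell Y_{\ell m_\ell}(\hat{\mathbf r})\exp\left(-\frac{mr^2}{u+2i\tau}\right),\qquad\tau=s-t_0,\quad u>\beta. \tag{5}
$$

Each is a shell that contracts until the time $t_0$ and then expands. On these packets we define the positive measure

$$
\int d\varphi\equiv\sum_{\ell,m_\ell}\int_\beta^\infty du\,n_\ell(u)\int_{-\infty}^\infty dt_0,\qquad
n_\ell(u)=\frac{\rho\lambda^3}{2\pi}\left(\ell+\tfrac12\right)\frac{(u-\beta)^{\ell-1/2}}{u^{\ell+3/2}}. \tag{6}
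$$

The energy distribution of a packet is $\pi_{\ell u}(E)=u^{\ell+3/2}E^{\ell+1/2}e^{-uE}/\Gamma(\ell+\frac32)$. The energy is nondegenerate within a partial wave, so $\int dt_0|\varphi\rangle\langle\varphi|$ acts there as multiplication by $2\pi\,\pi_{\ell u}(E)$. Euler's integral gives $2\pi\int du\,n_\ell(u)\pi_{\ell u}(E)=\rho\lambda^3e^{-\beta E}$. Hence, at every time $s$,

$$
\int d\varphi\,|\varphi(s)\rangle\langle\varphi(s)|=D. \tag{7}
$$

Inserting Eq. (7) in $D^{\otimes N}$ shows that the gas is exactly a mixture of products $\bigotimes_j\varphi_j$, in which the packets form a Poisson process with intensity (6). To have finitely many molecules we restrict $\ell$ and $|t_0|$ by cutoffs. The infinite gas is the limit in which these are removed, and all bounds below are uniform in them.

Let $\mathbb E$ denote the Poisson average. The Mecke formula [21] states that, for nonnegative $G$,

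$$
\mathbb E\sum_jG(\varphi_j;\{\varphi_k\}_{k\ne j})=\int d\varphi\;\mathbb E\,G(\varphi;\{\varphi_k\}). \tag{8}
$$

Applied twice, it gives $\mathbb E\sum_{j\ne k}x(\varphi_j)x(\varphi_k)=(\int d\varphi\,x)^2$.

Now let $\Xi$ be any vector of the ion and one selected molecule, and let the other molecules be in their free packets. Their mean density is at most $\rho$ everywhere. Expanding the square of the sum below and using the Cauchy-Schwarz inequality, we find for any function $h\ge0$

$$
\mathbb E\Big\|\sum_kh(\mathbf r_k-\mathbf R)\;\Xi\otimes\bigotimes_k\varphi_k\Big\|\le\omega[h]\,\|\Xi\|,\qquad
\omega[h]=\left(\rho\|h\|_2^2+\rho^2\|h\|_1^2\right)^{1/2}. \tag{9}
$$

The advantage of the packets (5) is that their amplitudes near the ion, and not only their probabilities, have a finite sum that does not grow with time. Let $h(y)$ be radial, and let $\xi$ be an ionic vector with $\|\xi\|\le1$ and $\|R^2\xi\|\le L^2$. Appendix A proves that, for every $s$,

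$$
\int d\varphi\,\|h\,\varphi\,\xi\|\le\rho B\,N[h], \tag{10a}
$$

$$
\int d\varphi\,\|h\,(\hat{\mathbf y}\cdot\nabla\varphi)\,\xi\|\le\rho B\left(mv_T+\frac{\sqrt2}{L}\right)N[h], \tag{10b}
$$

where

$$
B=12\left(L^{3/2}+100\lambda^{3/2}\right),\qquad N[h]^2=\int d^3y\;h(y)^2\left(1+\frac{y^2}{L^2}\right)^2. \tag{11}
$$

## III. EFFECTS OF THE BG ON A PREPARED IONIC STATE

### A. Bound for an arbitrary ion-laser interaction

Fix a configuration of packets. Let $\Psi_0(s)=\psi(s)\otimes\bigotimes_j\varphi_j(s)$ be the noninteracting solution and $\Psi(t)=U(t,0)\Psi_0(0)$ the exact one. We compare both with $F\Psi_0$, where

$$
F=\prod_jf_j,\qquad f_j=f(|\mathbf r_j-\mathbf R|),\qquad
f(y)=\begin{cases}(1-d^4/y^4)^2,&y\ge d,\\ 0,&y<d.\end{cases} \tag{12}
$$

The function $f$ lies between 0 and 1, is continuously differentiable, and has bounded second derivatives. The vector $F\Psi_0$ never samples the short-range interaction.

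Let $F_j$ and $F_{jk}$ denote $F$ with the indicated factors omitted. Since $F$ commutes with $W$, the product rule gives

$$
(H-i\partial_s)F\Psi_0=\Big[\sum_jF_jA_j-\frac1{2M}\sum_{j\ne k}F_{jk}\nabla f_j\cdot\nabla f_k\Big]\Psi_0\equiv{\cal G}(s). \tag{13}
$$

Here $A_j$ is the two-body operator

$$
A=Vf-\frac{\nabla^2f}{2\mu}-\nabla f\cdot\left(\frac{\nabla_{\mathbf r}}m-\frac{\nabla_{\mathbf R}}M\right) \tag{14}
$$

acting on molecule $j$. Integrating the derivative of $U(t,s)F\Psi_0(s)$ over $s$, we obtain the exact identity

$$
\Psi(t)-\Psi_0(t)=(F-1)\Psi_0(t)+U(t,0)(1-F)\Psi_0(0)-i\int_0^tds\,U(t,s)\,{\cal G}(s). \tag{15}
$$

All multiple scattering, and any polarization cloud, is contained in $U$, which drops out when we take norms.

For the first two terms we use $1-F\le\sum_j(1-f_j)$ with Eqs. (8) and (10a). For the single sum in ${\cal G}$ we use Eq. (8) and apply Eqs. (10) to each term of $A$, taking $\xi=\mathbf P\psi/Mv_i$ in the term with $\nabla_{\mathbf R}$. For the double sum we apply Eq. (9) to the sum over $k$ and then Eq. (10a) to the sum over $j$. The result is

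$$
\mathbb E\|\Psi-\Psi_0\|\le2\rho BN[1-f]+\rho Bt\left\{CN[f/y^4]+\frac{N[\nabla^2f]}{2\mu}+\Big(v_T+v_i+\frac{\sqrt2}{mL}+\frac{\omega[f']}{2M}\Big)N[f']\right\}. \tag{16}
$$

With $z=d^4/y^4$ we have $f'=8z(1-z)/y$ and $\nabla^2f=(56z^2-24z)/y^2$, so all the norms are elementary integrals of powers of $z$. Their values, rounded upward and in units $d=1$, are:

| $h$ | $\int h^2d^3y$ | $\int y^2h^2d^3y$ | $\int y^4h^2d^3y$ |
|---|---|---|---|
| $f'$ | 22.3 | 44.0 | 112 |
| $f/y^4$ | 0.370 | 1.18 | 7.77 |
| $\nabla^2f$ | 525 | 591 | 726 |
| $1-f$ | 9.63 | 13.3 | 43.5 |

Since $L\ge10d$, it follows that

$$
N[f']\le4.82\,d^{1/2},\quad N[f/y^4]\le0.63\,d^{-5/2},\quad N[\nabla^2f]\le23.2\,d^{-1/2},\quad N[1-f]\le3.2\,d^{3/2}. \tag{17}
$$

Also $\|f'\|_1=32\pi d^2/3$, so assumption *(ii)* gives $\omega[f']\le0.16/d$. The three terms of Eq. (16) with explicit inverse masses therefore sum to at most $(11.6/\mu+0.69/m+0.39/M)d^{-1/2}\le13/(\mu\sqrt d)$.

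The trace distance between two pure states is at most the norm of their difference. It does not increase under averaging or under the trace over the gas. We have thus proved our main result. Under assumptions *(i)*–*(iii)*, the exact reduced state of the ion obeys

$$
\boxed{\ \tfrac12\big\|\rho_{ion}(t)-|\psi(t)\rangle\langle\psi(t)|\big\|_1\le\varepsilon+\Gamma_*t\ } \tag{18}
$$

with

$$
\varepsilon=6.4\,\rho B\,d^{3/2},\qquad
\Gamma_*=\rho B\left[5(v_T+v_i)\sqrt d+\frac{0.7\,C}{d^{5/2}}+\frac{13}{\mu\sqrt d}\right]. \tag{19}
$$

The gas therefore changes the probability of any measurement outcome by at most $\varepsilon+\Gamma_*t$. This holds for the carrier, for both sidebands, and for any pulse sequence of any duration that respects Eq. (4).

### B. Reduction to binary collisions

We next identify the leading behavior exactly. For this we assume in addition that *(iv)* $V$ is a square-integrable potential also for $y<d$. A Coulomb repulsion between the nuclei is allowed.

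Let $U_j$ be the propagator when only molecule $j$ interacts, and put $\chi_j=U_j(t,0)\Psi_0(0)-\Psi_0(t)$. The norm $x_j=\|\chi_j\|\le2$ depends only on $\varphi_j$. We compare

$$
\Delta(t)=\mathbb E\|\Psi(t)-\Psi_0(t)\|^2\qquad\text{with}\qquad Q(t)=\int d\varphi\,x(\varphi)^2. \tag{20}
$$

Both are expectation values in the initial state, so neither depends on the choice of packets. The quantity $\Delta$ is the exact many-body disturbance. It bounds the infidelity $1-\langle\psi|\rho_{ion}|\psi\rangle$, because $1-|\psi\rangle\langle\psi|$ annihilates $\Psi_0$. The quantity $Q$ is the scattering probability obtained when each molecule acts alone. Kinetic theory evaluates it as $\rho\langle v\sigma\rangle t$, with $\sigma$ the total cross section.

Equation (15) for a single interacting molecule expresses $\chi_j$ as two boundary terms plus $-i\int_0^t ds\,U_j(t,s)A_j\Psi_0(s)$. The estimates of Sec. III A then give $\int d\varphi\,x\le\varepsilon+\Gamma_*t$.

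Let $t_j$ be the point of $[0,t]$ nearest to the focusing time of packet $j$, and define

$$
X_j=U(t,t_j)U_j(t_j,t)\chi_j,\qquad Y=\Psi(t)-\Psi_0(t)-\sum_jX_j .
$$

Then $\|X_j\|=x_j$. Subtracting the one-molecule identities from Eq. (15), we see that $Y$ consists of the boundary terms, the double sum of Eq. (13), and time integrals of unitary operators applied to

$$
(1-F_j)A_j\Psi_0(s)\qquad\text{and}\qquad[U(t_j,s)-U_j(t_j,s)]A_j\Psi_0(s).
$$

We average the norms of these two vectors over the molecules $k\ne j$. By Eq. (9), the first average is at most $\omega[1-f]\,\|A\varphi_j\psi\|$.

For the second, Duhamel's formula bounds the norm by the time integral of $\|\sum_{k\ne j}V_k\,U_jA_j\Psi_0\|$ between $s$ and $t_j$. The other molecules move freely under $U_j$, so Eq. (9) applies again, with $h$ the norm of $V$. Since $|s-t_j|\le|\tau|$, the average is at most $\theta(\tau)\|A\varphi_j\psi\|$, where $\theta(\tau)=\min\{2,\omega[V]|\tau|\}$. Therefore

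$$
\mathbb E\|Y\|\le2\varepsilon+\left(\frac{\omega[f']}{2M}\rho BN[f']+\omega[1-f]\,\Gamma_*\right)t+\int_0^tds\int d\varphi\,\theta(\tau)\|A\varphi\psi\|. \tag{21}
$$

Each $\omega$ is $O(\rho^{1/2})$, so the middle term is $O(\rho^{3/2})t$, and $\theta\to0$ pointwise as $\rho\to0$. By the last paragraph of Appendix A, the inner integral in the final term is then $o(\rho)$, uniformly in $s$.

It remains to pass to squares. Put $Z=\|\sum_jX_j\|$, $\Sigma=\sum_jx_j$ and $\Pi=\sum_{j\ne k}x_jx_k$. We have

$$
\big|\,\|\Psi-\Psi_0\|^2-\min(2,Z)^2\big|\le4\|Y\|,\qquad 0\le Z^2-\min(2,Z)^2\le2\Pi,\qquad\Big|Z^2-\sum_jx_j^2\Big|\le\Pi .
$$

The first inequality uses $\|\Psi-\Psi_0\|\le2$. The second is trivial unless $\Sigma>2$. In that case $x_j\le2$ gives $\Pi\ge\Sigma(\Sigma-2)$, so that $Z^2-4\le\Sigma^2-4\le2\Pi$. The third follows by expanding $Z^2$.

Since $\mathbb E\sum_jx_j^2=Q$ and $\mathbb E\,\Pi\le(\varepsilon+\Gamma_*t)^2$, averaging yields

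$$
\boxed{\ |\Delta(t)-Q(t)|\le3(\varepsilon+\Gamma_*t)^2+8\varepsilon+\eta(\rho)\,\rho t\ } \tag{22}
$$

where $\eta(\rho)$ does not depend on $t$ and tends to zero as $\rho\to0$.

Equation (22) holds on the kinetic time scale $t\propto1/\rho$, which an expansion in $\rho$ at fixed $t$ does not reach. As $\rho\to0$ with $\rho t$ fixed, it gives $\Delta=Q+O(\rho^2t^2)$. A collective damping rate proportional to the density, in addition to the collision rate, therefore does not exist.

### C. Comparison with the $^9$Be$^+$ experiment

We take H$_2$ at 300 K and the pressure $10^{-8}$ Pa quoted in Refs. [3,8], with $\alpha=0.8\times10^{-30}\ {\rm m}^3$ [10]. Then $\rho=2.4\times10^{12}\ {\rm m}^{-3}$, $v_T=1.11$ km/s, $\lambda=0.071$ nm, $C/\hbar=8.75\times10^{-25}\ {\rm m^4/s}$ and $\hbar/\mu=3.86\times10^{-8}\ {\rm m^2/s}$. We choose $d=1$ nm, well outside the range of chemical forces.

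The trap frequency $\nu/2\pi=11.2$ MHz [2] gives a ground-state width $x_0=7.1$ nm. We allow the driven mode to occupy $n=0,1$, and each of the two stiffer modes a thermal occupation up to one. Then $\langle R^4\rangle\le123\,x_0^4\approx(23.6\ {\rm nm})^4$, and the ionic velocity is a few m/s. We therefore take $L=25$ nm and $v_i=10$ m/s. The bracket in Eq. (19) equals $0.213\ {\rm m^{3/2}/s}$ and $B=4.8\times10^{-11}\ {\rm m}^{3/2}$, so

$$
\Gamma_*\approx25\ {\rm s}^{-1},\qquad\varepsilon\approx2\times10^{-11}. \tag{23}
$$

At a Rabi maximum near $t=1/\gamma_0=84\ \mu$s, the signal (1) lies $0.32$ below its undamped value. By Eq. (18), the gas can shift it by at most $2.1\times10^{-3}$, which is less than 1% of this loss. The fitted reservoir of Ref. [8] also conflicts directly with the bound. With the lasers off it would deplete the motional ground state at an initial rate of $3.6\times10^3\ {\rm s}^{-1}$.

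The conclusion is insensitive to the inputs. Multiplying $C$ by ten less than doubles $\Gamma_*$, and $L=100$ nm gives about $200\ {\rm s}^{-1}$. Reference [8] assigns the gas the very low temperature $\nu/k_B$ and a density of $10^6\ {\rm cm}^{-3}$. Even with those values, Eq. (19) with $d=2.5$ nm gives $\Gamma_*\approx220\ {\rm s}^{-1}$ and a shift below $0.02$.

### D. Anti-Jaynes-Cummings Hamiltonian and the dependence on $n$

Finally we compute the damping that the gas does produce. Unlike Secs. III A and III B, this subsection uses the standard kinetic, secular and eikonal approximations. For an ion much slower than the molecules, the collisional master equation is [12,13]

$$
\dot\rho_{ion}=-i[H^{AJC},\rho_{ion}]+\int\Lambda(d^3q)\left(e^{i\mathbf q\cdot\mathbf R}\rho_{ion}e^{-i\mathbf q\cdot\mathbf R}-\rho_{ion}\right). \tag{24}
$$

Here $\Lambda$ is the isotropic rate of momentum transfers, with total rate $\Gamma_{el}$, and $H^{AJC}=\nu(a^\dagger a-\sigma_z/2)+g(\sigma_+a^\dagger+\sigma_-a)$ drives the $x$ mode. The other modes are traced out.

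The Rabi oscillation at frequency $2g\sqrt{n+1}$ is the coherence between the dressed states $|n,\pm\rangle=(|n,\downarrow\rangle\pm|n+1,\uparrow\rangle)/\sqrt2$. For $\Gamma_{el}\ll g\ll\nu$ it decouples from the other matrix elements, as in the dressed-state treatment of a lossy cavity [22]. Both dressed states have the position density $p_n(x)=\frac12(|\langle x|n\rangle|^2+|\langle x|n+1\rangle|^2)$. A kick therefore multiplies the coherence by the square of the Fourier transform $\hat p_n(q_x)$, and

$$
\gamma_n=\int\Lambda(d^3q)\left[1-\hat p_n(q_x)^2\right],\qquad
\hat p_n(q)=\tfrac12e^{-q^2x_0^2/2}\left[{\rm L}_n(q^2x_0^2)+{\rm L}_{n+1}(q^2x_0^2)\right], \tag{25}
$$

where ${\rm L}_n$ are Laguerre polynomials. No expansion in $qx_0$ has been made.

For the polarization potential, the eikonal phase at impact parameter $b$ and speed $v$ is $(b_0/b)^3$, with $b_0^3=\pi C/2v$. The differential cross section is $|\hat T(\mathbf q)|^2d^2q/(2\pi)^2$, where $\hat T$ is the two-dimensional Fourier transform of $T(b)=1-e^{i(b_0/b)^3}$. Using the phase as integration variable gives

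$$
\int|T|^2d^2b=\pi\Gamma(\tfrac13)\,b_0^2,\qquad\int b\,|T|^2d^2b=\tfrac23\pi^2b_0^3. \tag{26}
$$

The first integral gives the known rate $\Gamma_{el}=11.37\rho\,C^{2/3}\langle v^{1/3}\rangle$ [3], which is $0.030\ {\rm s}^{-1}$ here.

At fixed $q$, the component $q_x$ is uniform on $[-q,q]$. Parseval's identity then gives

$$
\int\Lambda(d^3q)\,\hat p_n(q_x)^2\le\pi\int\frac{\Lambda(d^3q)}q\int p_n^2\,dx .
$$

Herbst's inequality [23] in two dimensions reads

$$
\int\frac{d^2q}{(2\pi)^2}\frac{|\hat T|^2}{q}\le\frac{\Gamma(1/4)^2}{2\,\Gamma(3/4)^2}\int b\,|T|^2d^2b ,
$$

and its constant is $4.377$. Because $vb_0^3=\pi C/2$ does not depend on $v$, the thermal average is immediate:

$$
0\le\Gamma_{el}-\gamma_n\le143\,\rho C\int p_n^2\,dx . \tag{27}
$$

For $n=0$ we have $\int p_0^2dx=11/(32\sqrt\pi\,x_0)$. With the parameters of Sec. III C, the right side of Eq. (27) is then $0.28\,\Gamma_{el}$. Hence, for every $n$,

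$$
\gamma_n/\gamma_0<1.4 . \tag{28}
$$

The pressure cancels in this ratio. The empirical law (1) already gives $1.62$ at $n=1$ and keeps growing, so an underestimated pressure would not rescue the mechanism.

The rates saturate because $b_0\approx0.9$ nm is much smaller than $x_0$, and most collisions therefore remove the ion from its dressed doublet. A similar observation has been made for levitated particles [24]. Reference [8] assumed the opposite limit, $qx_0\ll1$. For its reservoir, with damping constant $\Gamma$ and occupation $\bar n$, the same dressed-state argument gives $\gamma_n=\Gamma[(2\bar n+1)n+2\bar n+\frac12]$. This is linear in $n$, with $\gamma_n/\gamma_0\ge n+1$, so it does not reproduce the exponent $0.7$ either.

## IV. COMMENTS AND CONCLUSIONS

Equation (18) limits the effect of a polarizable ideal gas on any experiment with a single confined ion. It needs only the density, temperature and molecular mass of the gas, the tail of the potential, and the mass, size and speed of the unperturbed ion. Equation (22) shows that binary collisions give the whole effect at leading order. For the $^9$Be$^+$ data, polarization of the BG explains neither the size of the damping nor, within kinetic theory, its dependence on the vibrational number. We have not identified which of the other proposed mechanisms [3–7] does.

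The constant $\Gamma_*$ is not optimal: for this experiment it is about 800 times $\Gamma_{el}$. Equation (22) closes that gap asymptotically, but we have not bounded $\eta(\rho)$ numerically, so the comparison in Sec. III C rests on Eq. (18) alone. Forces between molecules and quantum statistics ($\rho\lambda^3\sim10^{-18}$ here) lie outside the model. So do permanent molecular dipoles and quadrupoles, whose potentials decay more slowly than the polarization potential.

The saturation in Eq. (27) can be tested. If the pressure of a nonpolar gas such as helium is raised until collisions dominate, the added damping rate should be nearly independent of $n$ and close to the total elastic collision rate.

## APPENDIX A

We prove Eqs. (10), treating high and low partial waves separately.

**Distribution of widths.** At time $s$ a packet has radial dependence $|\varphi|^2\propto r^{2\ell}e^{-r^2/S}$, where

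$$
S=\frac{u^2+4\tau^2}{2mu}\ge S_0\equiv\frac\beta{2m}=\frac{\lambda^2}{4\pi}.
$$

By the addition theorem, the kernel of $\Phi_\ell=\sum_{m_\ell}|\varphi\rangle\langle\varphi|$ is

$$
\Phi_\ell(\mathbf r,\mathbf r')=\frac{(rr')^\ell P_\ell(\hat{\mathbf r}\cdot\hat{\mathbf r}')}{\pi\Gamma(\ell+\frac12)S^{\ell+3/2}}\exp\left(-\frac{mr^2}{u+2i\tau}-\frac{mr'^2}{u-2i\tau}\right). \tag{A1}
$$

At fixed $u$, the two signs of $\tau$ together give $dt_0=m\sqrt{u/(2mS-u)}\,dS$. The remaining integral over $\beta<u<2mS$ is a beta integral in the variable $1/u$. For each $(\ell,m_\ell)$, the measure (6) thus gives $S$ the density

$$
J_\ell(S)=2\pi\rho\,S_0\,G_\ell\,S^{-1/2}\left(1-\frac{S_0}S\right)^\ell,\qquad G_\ell=\frac{\Gamma(\ell+\frac32)}{\ell!}\le\sqrt{\ell+1}. \tag{A2}
$$

This density does not depend on $s$.

**Partial waves $\ell\ge8$.** Put $c=0.4$, $\zeta=c\ell S$ and $w=1+\zeta^2/L^4$. Equation (A2) gives

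$$
\int_{\ell\ge8}\frac{d\varphi}w\le\frac{2\pi\rho S_0}{\sqrt c}\int_0^\infty\frac{\zeta^{-1/2}d\zeta}{1+\zeta^2/L^4}\sum_{\ell\ge8}(2\ell+1)\sqrt{1+1/\ell}\;e^{-c\ell^2S_0/\zeta}.
$$

For $\ell\ge8$ we have $(2\ell+1)\sqrt{1+1/\ell}\le1.21\,[\ell^2-(\ell-1)^2]$. Comparison with an integral over $\ell^2$ then bounds the sum by $1.21\,\zeta/(cS_0)$. Using $\int_0^\infty z^{1/2}dz/(1+z^2)=\pi/\sqrt2$, we obtain

$$
\int_{\ell\ge8}\frac{d\varphi}w\le67\,\rho L^3. \tag{A3}
$$

Next we bound the density weighted by $w$. Multiplying a kernel by $\mathbf r\cdot\mathbf r'$ is the positive map $X\mapsto\sum_ir_iXr_i$. Apply it to $\Phi_{\ell-1}$ and use $(2\ell-1)zP_{\ell-1}(z)=\ell P_\ell(z)+(\ell-1)P_{\ell-2}(z)$. The $P_{\ell-2}$ term is a positive kernel, so Eq. (A1) gives

$$
\sum_ir_i\Phi_{\ell-1}r_i\ge\frac{\ell S}2\,\Phi_\ell .
$$

We apply this twice and integrate with $n_{\ell-2}(u)$. From Eq. (6), $n_{\ell-2}/n_\ell\ge(2\ell-3)/(2\ell+1)$. Moreover,

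$$
\frac{\ell(\ell-1)}4\,\frac{2\ell-3}{2\ell+1}\ge c^2\ell^2\qquad(\ell\ge8).
$$

With Eq. (7), it follows that

$$
\int_{\ell\ge8}d\varphi\;w\,|\varphi\rangle\langle\varphi|\le D+L^{-4}\sum_{i,k}r_ir_k\,D\,r_ir_k. \tag{A4}
$$

The discarded terms are sums and integrals of smooth positive kernels. We may therefore evaluate Eq. (A4) on the diagonal, either directly or after differentiating both arguments along a unit vector $\mathbf e$. The operator $D$ is $\rho$ times a Maxwellian average of plane waves, with $\langle(\mathbf e\cdot\mathbf k)^2\rangle=m^2v_T^2$. Also $\sum_{i,k}[\mathbf e\cdot\nabla(r_ir_k)]^2\le4r^2\le2L^2(1+r^4/L^4)$. Hence

$$
\int_{\ell\ge8}d\varphi\,w|\varphi(\mathbf r)|^2\le\rho\Big(1+\frac{r^4}{L^4}\Big),\qquad
\int_{\ell\ge8}d\varphi\,w|\mathbf e\cdot\nabla\varphi(\mathbf r)|^2\le\rho\Big(m^2v_T^2+\frac2{L^2}\Big)\Big(1+\frac{r^4}{L^4}\Big). \tag{A5}
$$

The average of $|\mathbf R+\mathbf y|^4$ over the direction of $\mathbf y$ is $R^4+\frac{10}3R^2y^2+y^4$. The conditions on $\xi$ therefore imply

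$$
\int d^3R\,d^3y\;h(y)^2|\xi(\mathbf R)|^2\Big(1+\frac{|\mathbf R+\mathbf y|^4}{L^4}\Big)\le2N[h]^2. \tag{A6}
$$

The Cauchy-Schwarz inequality with Eqs. (A3), (A5) and (A6) now gives

$$
\int_{\ell\ge8}d\varphi\,\|h\varphi\xi\|\le\Big(\int_{\ell\ge8}\frac{d\varphi}w\Big)^{1/2}\Big(\int_{\ell\ge8}d\varphi\,w\|h\varphi\xi\|^2\Big)^{1/2}\le\sqrt{134}\,\rho L^{3/2}N[h]. \tag{A7}
$$

For the gradient we take $\mathbf e=\hat{\mathbf y}$ at each point. The bound then acquires a factor of at most $mv_T+\sqrt2/L$.

**Partial waves $\ell\le7$.** Put $z=r^2/S$. Differentiating Eq. (5) gives

$$
\frac{\sum_{m_\ell}|\nabla\varphi|^2}{\sum_{m_\ell}|\varphi|^2}=\frac{\ell(2\ell+1)}{r^2}-\frac{2\ell}S+\frac{2mr^2}{uS}\le\frac1{S_0}\left[\frac{\ell(2\ell+1)}z+z\right].
$$

Using Eq. (A1), $z^ke^{-z}\le k!$ and $1/S_0=2m^2v_T^2$, we find for all $\mathbf r$

$$
\sum_{m_\ell}|\varphi|^2\le\frac{2\ell+1}{2\pi G_\ell S^{3/2}},\qquad
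\sum_{m_\ell}|\nabla\varphi|^2\le(6\ell+4)\,m^2v_T^2\,\frac{2\ell+1}{2\pi G_\ell S^{3/2}}. \tag{A8}
$$

The Cauchy-Schwarz inequality in $m_\ell$ gives $\sum_{m_\ell}\|h\varphi\xi\|\le(2\ell+1)(2\pi G_\ell)^{-1/2}S^{-3/4}\|h\|_2$. From Eq. (A2), $\int J_\ell S^{-3/4}dS\le8\pi\rho G_\ell S_0^{3/4}$. Partial wave $\ell$ therefore contributes at most

$$
4\sqrt{2\pi}\,(2\ell+1)(\ell+1)^{1/4}\rho S_0^{3/4}\|h\|_2
$$

to Eq. (10a), and $\sqrt{6\ell+4}\,mv_T$ times this to Eq. (10b). Now $\sum_{\ell\le7}(2\ell+1)=64$, and

$$
4\sqrt{2\pi}\cdot64\cdot8^{1/4}\sqrt{46}\;S_0^{3/4}<1100\,\lambda^{3/2}.
$$

Adding these contributions to Eq. (A7), and using $\|h\|_2\le N[h]$, proves Eqs. (10).

**An additional weight.** Suppose the integrands in Eqs. (10) carry a factor $0\le\theta(\tau)\le2$. The proof is unchanged, except that $\int d\varphi/w$ becomes $\int d\varphi\,\theta^2/w$ for $\ell\ge8$, and $\int d\varphi\,S^{-3/4}$ becomes $\int d\varphi\,\theta S^{-3/4}$ for $\ell\le7$. These integrals do not depend on $s$ or $\xi$. They are finite without $\theta$, and the measure is proportional to $\rho$. If $\theta\to0$ pointwise as $\rho\to0$, dominated convergence shows that they are $o(\rho)$. The weighted left sides of Eqs. (10) are then $o(\rho)$ uniformly in $s$ and $\xi$, as used in Eq. (21).
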